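\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\Class}{\mathfrak{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\hp}{\hat p}
\newcommand{\Hanf}{\leftrightarrows}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\FOMODp}{\mathrm{FO{+}MOD}_p}
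\newcommand{\arbinv}{\textup{arb-inv-}}
\newcommand{\high}{\mathrm{high}}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\front}{front}
\DeclareMathOperator{\back}{back}

\title{On the locality of arb-invariant formulas:\\ local symmetries and Hanf locality beyond strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harwath and Schweikardt proved that arb-invariant first-order logic with modulo $p$ counting quantifiers is shift local for prime powers $p$, and that it is Hanf local on strings for odd prime powers $p$. We strengthen both theorems. First, definable queries are invariant under every automorphism of a neighbourhood that is a product of automorphisms of order coprime to $p$. No disjointness is assumed, and the statement is optimal for every finite group. Moreover, every failure of Gaifman locality is caused by an automorphism of a neighbourhood. Second, for odd prime powers $p$, Hanf locality holds on all structures without short cycles, in particular on all forests. Finally, we show that without counting quantifiers no restriction on the structures is needed: arb-invariant first-order logic is Hanf local on the class of all finite structures. This was open for every sublinear locality radius, even for order-invariant formulas. All our locality radii are polylogarithmic, which is best possible.
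\end{abstract}

\section{Introduction}

To show that a query cannot be expressed in a logic, it often suffices to know that the logic only sees small parts of a structure. Locality theorems make this precise, and they are among the basic tools of finite model theory and database theory (cf.\ \cite{Libkin}).

A query is \emph{Gaifman local} if it does not separate two tuples of one structure that have isomorphic neighbourhoods. It is \emph{Hanf local} if it does not separate two structures in which each neighbourhood occurs equally often. The second property implies the first, and both hold with constant radius for first-order logic $\FO$ and for its extension $\FOMODp$ by modulo $p$ counting quantifiers \cite{FSV,HLN}.

Much less is known for \emph{arb-invariant} formulas. These have access to a numbering of the universe and to arbitrary predicates on the numbers, but their truth value must not depend on the numbering. \emph{Order-invariant} formulas are those that use only the order of the numbers. Grohe and Schwentick \cite{GS} proved that order-invariant $\FO$ is Gaifman local with constant radius. Anderson, van Melkebeek, Schweikardt, and Segoufin \cite{AMSS} proved that arb-invariant $\FO$ is Gaifman local with polylogarithmic radius, and Hanf local with such a radius on strings. On strings and trees, order-invariant $\FO$ collapses to $\FO$ \cite{BS}. Whether either logic is Hanf local on all finite structures, with any sublinear radius, has remained open \cite[Section~4]{HS}. Lindell, Towsner, and Weinstein \cite{LTW} restate this question and prove Hanf theorems for auxiliary relations that only connect nearby elements.

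The closest earlier work is that of Harwath and Schweikardt \cite{HS} on arb-invariant $\FOMODp$, which builds on Niemist\"o's study of the order-invariant case \cite{Niemisto}. Their main theorem says that for prime powers $p$ the logic is \emph{shift local}: if $t$ is coprime to $p$, then a definable query is invariant under cyclically shifting $t$ tuples whose neighbourhoods of polylogarithmic radius are isomorphic and pairwise disjoint. For odd prime powers $p$ they deduce weak Gaifman locality, as well as Hanf locality on strings. They also show that Gaifman and Hanf locality fail on general structures for every $p\geq 2$, and on strings for every even $p$.

We obtain the following results, each with a radius of the form $(\log n)^c$.
\begin{enumerate}
\item For every prime power $p$, arb-invariant $\FOMODp$ is \emph{symmetry local} (Theorem~\ref{thm:symmetry}). This means that if $G$ is the automorphism group of the neighbourhood of an arbitrary set, then definable queries are invariant under the subgroup $O^p(G)$ generated by the elements of order coprime to $p$. Shift locality is a special case, and for no finite group $G$ can $O^p(G)$ be enlarged (Proposition~\ref{prop:optimal}). The remaining automorphisms are the only obstacle to Gaifman locality (Theorem~\ref{thm:gaifman}). For odd $p$, this gives full Gaifman locality on, e.g., pictures of any dimension.
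\item Arb-invariant $\FO$, and hence order-invariant $\FO$, is Hanf local on the class of all finite structures (Theorem~\ref{thm:hanf}). This answers the question mentioned above.
\item For odd prime powers $p$, arb-invariant $\FOMODp$ is Hanf local on all structures whose Gaifman graph has no cycle of length at most $(\log n)^c$ (Theorem~\ref{thm:girth}). Besides strings, these include all trees and forests, without any bound on the degree.
\end{enumerate}
By the lower bounds of \cite{AMSS}, the exponent $c$ has to depend on the formula. Like \cite{HS}, we do not treat moduli with several prime factors, since this would require new circuit lower bounds \cite[Remark~3.13]{HS}.

The known proofs of Hanf locality on strings turn one string into another by a sequence of swaps. Our proof of (3) is of this kind, but the proof of (2) is not. There, we establish an average-case form of Gaifman locality for tuples of polylogarithmic length. We then pass from one structure to another by means of the representation theory of the symmetric group and Braverman's method \cite{Braverman}.

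\myparagraph{Outline}
After the preliminaries in Section~\ref{sec:prelim}, the results (1), (2), and (3) are proved in Sections~\ref{sec:queries}, \ref{sec:hanf}, and~\ref{sec:girth}, respectively. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Our notation mostly follows \cite{HS}.

\myparagraph{Basic notation}
Let $[n]:=\{0,\ldots,n-1\}$. Throughout, $n$ is the cardinality of the structure under consideration, and
\[ \lambda:=\log n:=\lfloor\log_2 n\rfloor. \]
The prime factor of a prime power $p$ is denoted by $\hp$. For a finite group $G$, let $O^p(G)$ be the subgroup generated by the elements of order coprime to $p$. It is the least normal subgroup of $G$ whose index is a power of $\hp$.

\myparagraph{Structures and neighbourhoods}
We fix a finite relational signature $\sigma$. Structures $\A,\B$ are finite and have universes $A,B$, and classes of structures are closed under isomorphism. For a bijection $\theta$ with domain $A$, we write $\theta(\A)$ for the isomorphic image of $\A$ under $\theta$.

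Two distinct elements are adjacent in the \emph{Gaifman graph} of $\A$ if they occur together in a tuple of some relation. All distances refer to this graph, and the distance between two sets or tuples is the least distance between their elements. For a set or tuple $X$, let $N_r(X)$ be the set of elements at distance at most $r$ from $X$, and let $\NS_r(X)$ be the substructure induced on it. The \emph{$r$-type} of a tuple $\ov a$ is the isomorphism type of $(\NS_r(\ov a),\ov a)$. We use two elementary facts.
\begin{itemize}
\item[(N1)] Let $\pi$ be an isomorphism from $\NS_r(X)$ to $\NS_r(Y)$ with $\pi(X)=Y$. If $U\subseteq N_s(X)$ and $s+t\leq r$, then $\pi$ restricts to an isomorphism from $\NS_t(U)$ to $\NS_t(\pi(U))$.
\item[(N2)] If $\dist(X,Y)>2r+1$, then $\NS_r(X\cup Y)$ is the disjoint union of $\NS_r(X)$ and $\NS_r(Y)$.
\end{itemize}
For (N1), note that a tuple of a relation that meets $N_{r-1}(X)$ lies inside $N_r(X)$.

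\myparagraph{Arb-invariant formulas}
$\FOMODp$ extends $\FO$ by quantifiers that prescribe the number of witnesses modulo $p$. An \emph{embedding} of $\A$ is a bijection $\iota:A\to[n]$. Through $\iota$, every \emph{numerical predicate}, i.e., every relation on $\NN$, induces a relation on $A$. A formula over $\sigma$ and numerical predicates is \emph{arb-invariant on a class $\Class$} if in each $\A\in\Class$ it defines the same relation for all embeddings. We write $\arbinv\FO^\Class(\sigma)$ and $\arbinv\FOMODp^\Class(\sigma)$ for the sets of these formulas, and we omit $\Class$ if it consists of all finite $\sigma$-structures.

A \emph{$k$-ary query} $q$ assigns a relation $q(\A)\subseteq A^k$ to each $\A$ and commutes with isomorphisms. It \emph{separates} two tuples if exactly one of them belongs to the query's result.

\myparagraph{Circuits}
A \emph{circuit} is built from constants, literals, and AND- and OR-gates of unbounded fan-in. A \emph{$\MOD_p$-circuit} may also use gates that test whether the number of ones among their inputs is divisible by $p$. Let $\Rep^\iota(\A)$ be the bitstring that lists the characteristic functions of the relations of $\iota(\A)$. We identify $(\A,\ov a)$ with the expansion of $\A$ by the singletons $\{a_1\},\ldots,\{a_k\}$, and this defines $\Rep^\iota(\A,\ov a)$.

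\begin{theorem}[\cite{BIS}; see {\cite[Theorem~3.9]{HS}} and \cite{AMSS}]\label{thm:circuit}
Let $p$ be a prime power, and let $q$ be definable in $\arbinv\FOMODp^\Class(\sigma)$ on $\Class$. There are $d,s\in\NN$ and, for every $n\geq2$, a $\MOD_{\hp}$-circuit $C_n$ of depth at most $d$ and size at most $n^s$ such that
\[ C_n\text{ accepts }\Rep^\iota(\A,\ov a)\iff \ov a\in q(\A) \]
for all $\A\in\Class$ of size $n$, all $\ov a$, and all $\iota$. If $q$ is definable in $\arbinv\FO^\Class(\sigma)$, then no modulo gates are needed.
\end{theorem}

Here we have used that $\MOD_p$-gates have $\MOD_{\hp}$-circuits of constant depth and polynomial size \cite{Straubing}.

\section{Locality of queries}\label{sec:queries}

\subsection{Symmetry locality}

For $Z\subseteq A$ and $m\geq1$, let $\Sym_m(Z)$ be the group of all automorphisms $\alpha$ of $\NS_m(Z)$ with $\alpha(Z)=Z$. We call its elements \emph{local symmetries}. The size of $Z$ is not restricted.

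\begin{definition}[Symmetry locality]
Let $p$ be a prime power and $f:\NN\to\NN$. A $k$-ary query $q$ is \emph{symmetry $f(n)$-local w.r.t.\ $p$ on $\Class$} if the following holds for all sufficiently large $n$, all $\A\in\Class$ of size $n$, all $m\geq f(n)$, and all $Z\subseteq A$:
\[ \ov a\in q(\A)\iff\alpha(\ov a)\in q(\A)\qquad\text{for all }\ov a\in Z^k\text{ and }\alpha\in O^p(\Sym_m(Z)). \]
\end{definition}

\begin{theorem}\label{thm:symmetry}
Let $p$ be a prime power. If $q$ is definable in $\arbinv\FOMODp^\Class(\sigma)$ on $\Class$, then $q$ is symmetry $(\log n)^c$-local w.r.t.\ $p$ on $\Class$, for some $c\in\NN$.
\end{theorem}

This contains the shift locality theorem \cite[Theorem~3.7]{HS}. Indeed, let $t$ be coprime to $p$, and let $\ov a_0,\ldots,\ov a_{t-1}$ have the same $(m+1)$-type and pairwise disjoint $(m+1)$-neighbourhoods. Let $Z$ be the set of their entries. Choose isomorphisms $\pi_i$ from $(\NS_m(\ov a_0),\ov a_0)$ to $(\NS_m(\ov a_i),\ov a_i)$. By (N2), the union of the maps $\pi_{i+1\bmod t}\circ\pi_i^{-1}$ belongs to $\Sym_m(Z)$. It has order $t$ and shifts the tuples cyclically.

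The proof of Theorem~\ref{thm:symmetry} starts from the shell construction of \cite{AMSS} and \cite[Lemma~3.10]{HS}, which works for any local symmetry. For $x\in\ZZ_M^m$ we let $|x|:=x_1+\cdots+x_m\in\ZZ_M$.

\begin{lemma}\label{lem:twist}
Let $\alpha\in\Sym_m(Z)$ have order $M$. There are permutations $\theta_x$ of $A$, for $x\in\ZZ_M^m$, such that
\begin{itemize}
\item[(a)] $\theta_x$ agrees with $\alpha^{|x|}$ on $Z$, and
\item[(b)] for every embedding $\iota$, each bit of $\Rep^{\iota\theta_x}(\A)$ depends on at most one coordinate of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_j$ be the set of elements at distance exactly $j$ from $Z$. By (N1), $\alpha$ preserves $S_0,\ldots,S_m$. For $j\leq m$ put $e_j:=x_{j+1}+\cdots+x_m$, so that $e_0=|x|$ and $e_m=0$. Let $\theta_x$ be $\alpha^{e_j}$ on $S_j$, and let it be the identity outside $N_m(Z)$. Then (a) holds.

A bit of $\Rep^{\iota\theta_x}(\A)$ tells, for some $R\in\sigma$ and some tuple $\ov c$ over $A$, whether $\theta_x^{-1}(\ov c)\in R^\A$. If $\ov c$ does not meet $N_{m-1}(Z)$, then $\theta_x$ fixes $\ov c$, and the bit is constant. Otherwise $\dist(\ov c,Z)=j-1$ for some $j\in\{1,\ldots,m\}$. If $\ov c$ has an entry outside $S_{j-1}\cup S_j$, then two entries of $\theta_x^{-1}(\ov c)$ have distance at least $2$, and the bit is always $0$. In the remaining case we apply the automorphism $\alpha^{e_j}$ to $\theta_x^{-1}(\ov c)$, which does not affect membership in $R^\A$. The resulting tuple arises from $\ov c$ by applying $\alpha^{-x_j}$ to the entries in $S_{j-1}$. Hence the bit depends only on $x_j$.
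\end{proof}

The order of a local symmetry can be superpolynomial in $n$. However, every prime power that divides it also divides the length of a cycle. Decomposing a cyclic group into its primary components, we thus get:
\begin{itemize}
\item[($\ast$)] Every local symmetry $\alpha$ is a product of at most $n$ powers of $\alpha$, each of order at most $n$.
\end{itemize}
The order still grows with $n$, so we cannot use Smolensky's lower bound for a fixed modulus as a black box. Instead, we repeat his counting argument \cite{Smolensky}, starting from the following theorem.

\begin{theorem}[Razborov \cite{Razborov}, Smolensky \cite{Smolensky}]\label{thm:RS}
For every $\MOD_{\hp}$-circuit of depth $d$ and size $S$ and every $t\geq1$, some polynomial over $\FF_{\hp}$ of degree at most $((\hp-1)t)^d$ agrees with the circuit on all but a fraction $S2^{-t}$ of the inputs.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
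Take $d,s,C_n$ from Theorem~\ref{thm:circuit}. Suppose that $q$ separates $\ov a\in Z^k$ from $\alpha(\ov a)$, where $\alpha\in O^p(\Sym_m(Z))$. We show that $m=O(\lambda^{2d})$, so that $c:=2d+1$ is as required. By ($\ast$), $\alpha$ is a product of local symmetries whose orders are at most $n$ and coprime to $p$. One of these does not preserve $q(\A)\cap Z^k$. So we may assume that $\alpha$ itself has such an order $M\geq2$.

Let $\FF$ be the algebraic closure of $\FF_{\hp}$. Define $\chi:\ZZ_M\to\{0,1\}\subseteq\FF$ by $\chi(j)=1$ iff $\alpha^{-j}(\ov a)\in q(\A)$. This function is not constant, and $M$ is invertible in $\FF$. By Fourier inversion there is an $\omega\in\FF\setminus\{1\}$ with $\omega^M=1$ and $\gamma:=\sum_j\chi(j)\omega^{-j}\neq0$. For all $x\in\{0,1\}^m$ we have
\begin{equation}\label{eq:omega}
\omega^{|x|}=\gamma^{-1}\sum_{j\in\ZZ_M}\chi(j+|x|)\,\omega^{-j}.
\end{equation}

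Fix an embedding $\iota$. The value $\chi(j+|x|)$ is the output of $C_n$ on $\Rep^{\iota\theta_x}(\A,\alpha^{-j-|x|}(\ov a))$. By Lemma~\ref{lem:twist}, the bits that encode the tuple do not depend on $x$, and every other bit is a constant or a literal in $x$. Hence each of the $M$ functions $x\mapsto\chi(j+|x|)$ has a $\MOD_{\hp}$-circuit of depth at most $d$ and size at most $n^s$. We apply Theorem~\ref{thm:RS} to each of them with $t:=\lceil\log_2(4n^{s+1})\rceil$. By \eqref{eq:omega}, we obtain a polynomial $Q$ over $\FF$ of degree at most $\Delta=O(\lambda^d)$ that equals $\omega^{|x|}$ on a set $U\subseteq\{0,1\}^m$ with $|U|\geq\frac34 2^m$.

Both $y_i:=\omega^{x_i}$ and $y_i^{-1}$ are affine functions of $x_i\in\{0,1\}$. Since $\omega\neq1$, the products $\prod_{i\in J}y_i$ for $J\subseteq\{1,\ldots,m\}$ span the space of all functions $U\to\FF$. On $U$ we have $\prod_{i\in J}y_i=Q\cdot\prod_{i\notin J}y_i^{-1}$. Using this whenever $|J|>m/2$, we see that the space is spanned by the multilinear monomials of degree at most $m/2+\Delta$. Therefore
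\[ \tfrac34\,2^m\ \leq\sum_{i\leq m/2+\Delta}\binom mi\ \leq\ \Big(\frac12+\frac{\Delta+1}{\sqrt m}\Big)2^m, \]
and so $m\leq16(\Delta+1)^2=O(\lambda^{2d})$.
\end{proof}

The subgroup $O^p$ in Theorem~\ref{thm:symmetry} is best possible. To see this, we adapt the tori of \cite{Niemisto} and the hoses of \cite[Proposition~3.2]{HS} from cyclic groups to arbitrary groups.

\begin{proposition}\label{prop:optimal}
Let $p$ be a prime power and let $G$ be a finite group. There are a signature $\sigma$, a class $\Class$, and a unary query $q$ definable in $\arbinv\FOMODp^\Class(\sigma)$ on $\Class$ with the following property. For every $w\geq3$ there are $\A\in\Class$ of size $O(w\log w)$ and $a\in Z\subseteq A$ such that $\Sym_{w-2}(Z)\cong G$ and
\[ \{\alpha\in\Sym_{w-2}(Z):\alpha(a)\in q(\A)\}=O^p(\Sym_{w-2}(Z)). \]
\end{proposition}

\begin{proof}
The structure $\A$ has \emph{columns} $G\times\{j\}$ for $j\in[w]$. For each $h\in G$, a relation $E_h$ connects $(x,j)$ to $(xh,j)$. A relation $E$ connects $(x,j)$ to $(x,j+1)$, and a unary relation marks the element $(1,w-1)$. Moreover, column $j$ has a \emph{counter}. This consists of $\lceil\log_2w\rceil$ further elements, which are linearly ordered, spell $j$ in binary by means of a unary relation, and are connected to all elements of the column by a further relation. Let $\Class$ be the class of these structures. Put $Z:=G\times\{0\}$, $a:=(1,0)$, and $q(\A):=O^p(G)\times\{0\}$.

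An element of $\Sym_{w-2}(Z)$ commutes with the right multiplications on $Z$, so it acts on $Z$ as the left multiplication by some $g\in G$. It then acts in the same way on every column in its domain, and it fixes the counters pointwise. Every $g$ occurs, since the marked element is not in $N_{w-2}(Z)$. It remains to define $q$.

Given $(x,0)\in Z$, choose an element $(x_j,j)$ in every column: the given element for $j=0$, the marked element for $j=w-1$, and the element with the least number otherwise. Label column $j<w-1$ with $h_j:=x_j^{-1}x_{j+1}$. These labels are first-order definable, and $h_0\cdots h_{w-2}=x^{-1}$ for every embedding. With numerical predicates, $\FO$ can count definable sets of size at most $\log n$ \cite{FKPS}. It can therefore determine the position of a bit in its counter, compare counters, and define the order of the columns. Finally, for every $\hp$-group, the set of words with product $1$ is definable in $\FOMODp$ on linearly ordered words \cite{STT}. Applied to $G/O^p(G)$, this gives a formula stating that $x^{-1}\in O^p(G)$.
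\end{proof}

\subsection{Gaifman locality}

\begin{definition}[Gaifman locality]
A query $q$ is \emph{Gaifman $f(n)$-local on $\Class$} if, for all sufficiently large $n$ and all $\A\in\Class$ of size $n$, it does not separate any two tuples of $\A$ that have the same $f(n)$-type.
\end{definition}

An isomorphism between two overlapping neighbourhoods need not extend to a local symmetry. Nevertheless, local symmetries account for all failures of Gaifman locality.

\begin{theorem}\label{thm:gaifman}
Let $p$ be a prime power, let $k\geq1$, and let $q$ be a $k$-ary query definable in $\arbinv\FOMODp^\Class(\sigma)$ on $\Class$. There is a $c\in\NN$ such that the following holds for all sufficiently large $n$, all $\A\in\Class$ of size $n$, and all $m\geq(\log n)^c$.

If $q$ separates two tuples $\ov a,\ov b$ of the same $90k^3m$-type, then there are a set $Z$ with $\ov a\in Z^k$ and an $\alpha\in\Sym_m(Z)\setminus O^p(\Sym_m(Z))$, whose order is a power of $\hp$, such that $q$ separates $\ov a$ from $\alpha(\ov a)$.
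\end{theorem}

The theorem rests on the following combinatorial lemma. In Section~\ref{sec:hanf} it will be essential that the radius in this lemma is polynomial in $k$.

\begin{lemma}\label{lem:factor}
Let $k,m\geq1$ and $t\in\{2,3\}$, and let $\ov a,\ov b\in A^k$ have the same $90k^3m$-type. There are tuples $\ov a=\ov c_0,\ov c_1,\ldots,\ov c_\ell=\ov b$ with $1\leq\ell\leq2k+1$, sets $Z_j\subseteq A$, and $\alpha_j\in\Sym_m(Z_j)$ such that $\ov c_{j-1}\in Z_j^k$ and $\ov c_j=\alpha_j(\ov c_{j-1})$ for $1\leq j\leq\ell$, and such that $\alpha_2,\ldots,\alpha_\ell$ have order $t$.
\end{lemma}

\begin{proof}
As in many Hanf-type arguments (cf.\ \cite{FSV}), we distinguish rare from frequent neighbourhoods. A single local symmetry will take care of the rare parts of $\ov a$. The frequent parts are then moved one at a time.

Let $\pi$ be an isomorphism between the $90k^3m$-neighbourhoods with $\pi(\ov a)=\ov b$. Put $D:=2m+1$, and call two sets or tuples \emph{far} if their distance exceeds $D$. Join indices $i,j\in\{1,\ldots,k\}$ if $\dist(a_i,a_j)\leq D$, and call the connected components of this graph \emph{clusters}. For a cluster $I$, let $\ov a_I$ be the corresponding subtuple. A \emph{copy} of $I$ is a tuple with the same $D$-type as $\ov a_I$. By (N1), the entries of a copy have pairwise distance at most $(k-1)D$, each $\ov b_I$ is a copy of $I$, and the tuples $\ov b_I$ are pairwise far.

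A cluster is \emph{frequent} if it has $2k+2$ copies at pairwise distance greater than $2D$. Otherwise it is \emph{rare}. Let $Y$ be the set of all entries of all copies of rare clusters, and let $s:=(k+1)D$.

\begin{claim}
There is an $\alpha\in\Sym_s(Y)$ with $\alpha(a_i)=b_i$ for all $a_i\in N_s(Y)$.
\end{claim}

\begin{proof}
For each rare cluster take a maximal family of copies at pairwise distance greater than $2D$, and pick one entry of each member. This yields at most $k(2k+1)\leq3k^2$ elements, and by maximality the balls of radius $2kD$ around them cover $Y$. So $N_s(Y)$ is covered by $3k^2$ balls of radius $4kD$. Consequently, any two elements of one connected component of $\NS_s(Y)$ have distance at most $3k^2(8kD+1)\leq\Delta:=27k^3D$ in $\A$.

By (N1), membership of an element in $Y$ depends only on its $kD$-type, and membership in $N_s(Y)$ depends only on its $(s+kD)$-type. Since $\Delta+s+kD\leq30k^3D\leq90k^3m$, the map $\pi$ preserves the $(s+kD)$-types of all elements of $N_\Delta(\ov a)$. It thus restricts to an isomorphism between the substructures induced on $N_s(Y)\cap N_\Delta(\ov a)$ and $N_s(Y)\cap N_\Delta(\ov b)$, and it respects membership in $Y$. If $a_i\in N_s(Y)$, then these two sets contain the entire components of $a_i$ and of $b_i$ in $\NS_s(Y)$, respectively. Hence $\pi$ maps the first component onto the second.

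We have obtained an injective partial map on the set of components of $(\NS_s(Y),Y)$ that preserves isomorphism types. Extend it to a permutation of each isomorphism class. Let $\alpha$ be $\pi$ on the components that meet $\ov a$, and let it map every other component to its image by an arbitrary isomorphism that respects $Y$.
\end{proof}

\emph{The first step.} Choose $d\in\{0,D,\ldots,kD\}$ such that no entry of $\ov a$ has its distance from $Y$ in the interval $(d,d+D]$. Then each cluster $I$ is either \emph{inner}, meaning that $\ov a_I$ lies in $N_d(Y)$, or \emph{outer}, meaning that $\ov a_I$ is far from $N_d(Y)$. All rare clusters are inner. (If $Y=\emptyset$, then all clusters are outer.) Let $Z_1$ consist of $N_d(Y)$ and the entries of the outer $\ov a_I$. Let $\alpha_1$ be $\alpha$ on $N_{d+m}(Y)$ and the identity on the rest of $N_m(Z_1)$. By (N1) and (N2), $\alpha_1\in\Sym_m(Z_1)$. The tuple $\ov c_1:=\alpha_1(\ov a)$ consists of the $\ov b_I$ for inner $I$ and the $\ov a_I$ for outer $I$. These parts are pairwise far, because the former lie in $N_d(Y)$.

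\emph{The remaining steps.} We maintain the property that the current tuple $\ov c$ consists of pairwise far copies of the clusters. Let $I$ be outer, and hence frequent. Each element of $A$ is within distance $D$ of at most one of the $2k+2$ copies witnessing this. So two of these copies are far from both $\ov c$ and $\ov b$. Call them \emph{free}.

Let $\ov u$ be a free copy, or let $\ov u=\ov b_I$ in case this tuple is far from $\ov c$. If $t=3$, take in addition a free copy $\ov v\neq\ov u$. Let $Z$ be the set of entries of $\ov c$, $\ov u$, and possibly $\ov v$. By (N2), $\Sym_m(Z)$ has an element of order $t$ that permutes $\ov c_I$, $\ov u$, and possibly $\ov v$ cyclically and fixes the rest of $\ov c$. Thus we can replace $\ov c_I$ by $\ov u$ in one step.

We first move the outer clusters, one after the other, to free copies. After that, each outer $\ov b_I$ is far from the current tuple, and it stays so until $I$ is moved again. We can therefore move the outer clusters to their targets $\ov b_I$. This takes at most $2k$ steps in total.
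\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaifman}]
Take $c$ from Theorem~\ref{thm:symmetry}, and apply Lemma~\ref{lem:factor} with $t\in\{2,3\}$ coprime to $p$. Write $\alpha_1=\alpha'\alpha$, where $\alpha'$ and $\alpha$ are powers of $\alpha_1$, the order of $\alpha'$ is coprime to $p$, and the order of $\alpha$ is a power of $\hp$. By Theorem~\ref{thm:symmetry}, $q$ does not separate any two of the tuples $\alpha(\ov a),\ov c_1,\ldots,\ov c_\ell=\ov b$. Hence it separates $\ov a$ from $\alpha(\ov a)$. By the same theorem, $\alpha\notin O^p(\Sym_m(Z_1))$.
\end{proof}

\subsection{Applications}

Call a structure \emph{$p$-tame} if none of its groups $\Sym_m(Z)$ has a normal subgroup of index $\hp$. A \emph{$d$-dimensional picture} is a finite subset of $\NN^d$ with the $d$ successor relations and some unary relations. In particular, strings are $1$-dimensional pictures.

\begin{corollary}\label{cor:tame}
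Let $p$ be a prime power and let $\Class$ be a class of $p$-tame structures. Every query definable in $\arbinv\FOMODp^\Class(\sigma)$ on $\Class$ is Gaifman $(\log n)^c$-local on $\Class$, for some $c\in\NN$. If $p$ is odd, this applies to pictures of any fixed dimension and to structures whose Gaifman graph is a forest.
\end{corollary}

\begin{proof}
A finite group $G$ without a normal subgroup of index $\hp$ equals $O^p(G)$. So the first statement follows from Theorem~\ref{thm:gaifman}. For the second, it suffices to see that $\Sym_m(Z)$ is generated by involutions. In a picture, an automorphism of a component of $\NS_m(Z)$ is a translation that preserves a finite set, and so it is trivial. Hence $\Sym_m(Z)$ is a product of symmetric groups. The automorphism group of a labelled forest is generated by exchanges of two isomorphic components, exchanges of the two sides of a central edge, and exchanges of two isomorphic sibling subtrees, where each tree is rooted at its centre.
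\end{proof}

\section{Hanf locality on all finite structures}\label{sec:hanf}

We write $(\A,\ov a)\Hanf_r(\B,\ov b)$ if there is a bijection $\beta:A\to B$ such that $\ov au$ and $\ov b\beta(u)$ have the same $r$-type for every $u\in A$. For empty tuples we write $\A\Hanf_r\B$. By (N1), $(\A,\ov a)\Hanf_r(\B,\ov b)$ implies $\A'\Hanf_r\B'$ for the corresponding expansions $\A',\B'$ by singletons.

\begin{definition}[Hanf locality]
A $k$-ary query $q$, where $k\geq0$, is \emph{Hanf $f(n)$-local on $\Class$} if for all sufficiently large $n$ and all $\A,\B\in\Class$ of size $n$, the relation $(\A,\ov a)\Hanf_{f(n)}(\B,\ov b)$ implies that $\ov a\in q(\A)\iff\ov b\in q(\B)$.
\end{definition}

\begin{theorem}\label{thm:hanf}
Let $\Class$ be any class of finite $\sigma$-structures. If $q$ is definable in $\arbinv\FO^\Class(\sigma)$ on $\Class$, then $q$ is Hanf $(\log n)^c$-local on $\Class$, for some $c\in\NN$.
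\end{theorem}

We prove a stronger statement, which needs no invariance. For an integer $e\geq1$, an \emph{$e$-circuit} is a circuit without modulo gates that has depth at most $e$ and size at most $2^{\lambda^e}$. A circuit that reads representations of $\sigma$-structures of size $n$ is regarded as a function on the structures with universe $[n]$. For any real function $F$ on these structures, let
\[ \EE_\A[F]:=\EE_\iota\big[F(\iota(\A))\big]\qquad\text{and}\qquad\|F\|_\A:=\EE_\A[F^2]^{1/2}, \]
where $\iota$ is a uniformly random embedding of $\A$. \emph{In the rest of this section, all structures have size $n$, and $n$ is sufficiently large in terms of $\sigma$ and $e$.}

\begin{theorem}\label{thm:random}
For every $e$ there is a $c$ such that $\A\Hanf_{\lambda^c}\B$ implies $|\EE_\A[C]-\EE_\B[C]|\leq2^{-\lambda^e}$ for every $e$-circuit $C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hanf} (using Theorem~\ref{thm:random})]
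For $e:=\max(d,2)$ and large $n$, the circuit $C_n$ of Theorem~\ref{thm:circuit} is an $e$-circuit. Its expectation on the expansion $(\A,\ov a)$ is $1$ if $\ov a\in q(\A)$, and it is $0$ otherwise. Now apply Theorem~\ref{thm:random} to the expansions $(\A,\ov a)$ and $(\B,\ov b)$.
\end{proof}

The plan for Theorem~\ref{thm:random} is as follows. We introduce \emph{local functions}, which have the same expectation on $\A$ and on $\B$ (Lemma~\ref{lem:count}). The main work is to show that on random copies of $\A$, every circuit is close to a local function (Lemma~\ref{lem:approx}). There are two reasons for this. The circuit is close to a sum of functions that depend on the positions of few elements (Lemma~\ref{lem:spectral}), and of these positions only the neighbourhood type matters (Lemma~\ref{lem:average}). An approximation on $\A$ says nothing about $\B$ by itself, and equal low-order statistics do not in general fool constant-depth circuits \cite{BIVW}. This gap is closed by the argument that Braverman \cite{Braverman} devised for the uniform distribution on bitstrings.

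We need two results from circuit complexity, which we state for the relevant range of parameters. For a function $g$ on $\{0,1\}^N$ and $J\subseteq\{1,\ldots,N\}$, let $\widehat g(J):=\EE_x[g(x)(-1)^{\sum_{j\in J}x_j}]$.

\begin{theorem}[Linial, Mansour, Nisan \cite{LMN}]\label{thm:LMN}
For every $e$ there is a $c$ such that every function $g$ computed by an $e$-circuit, on any number of input bits, satisfies $\sum_{|J|>\lambda^c}\widehat g(J)^2\leq2^{-\lambda^e}$.
\end{theorem}

\begin{theorem}[Braverman \cite{Braverman}]\label{thm:braverman}
For every $e$ there is a $c$ such that for every $e$-circuit $C$ and every probability distribution $\nu$ on its inputs, there are a real polynomial $P$ and a $c$-circuit $D$ with the following properties.
\begin{itemize}
\item[(a)] $P$ has degree at most $\lambda^c$, and $|P(x)|\leq2^{\lambda^c}$ for all inputs $x$.
\item[(b)] $P(x)=C(x)$ for all inputs $x$ with $D(x)=0$.
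\item[(c)] $\Pr_{x\sim\nu}[D(x)=1]\leq2^{-\lambda^e}$.
\end{itemize}
\end{theorem}

\begin{definition}[Local functions]
A real function on the $\sigma$-structures with universe $[n]$ is \emph{$K$-local} if it is a linear combination of indicator functions of events ``$\ov\imath$ has $K$-type $\tau$'', where $\ov\imath$ is a tuple of at most $K$ distinct elements of $[n]$.
\end{definition}

By (N1), the type of a tuple determines the types of its subtuples, for the same and for smaller radii. So a $K$-local function is $K'$-local for all $K'\geq K$, and the product of a $K$-local and a $K'$-local function is $(K+K')$-local. Let $\rho$ be the maximal arity in $\sigma$. Then a polynomial of degree $K$ in the bits of the representation is $\rho K$-local.

The next lemma is proved by the usual reduction to connected types (cf.\ \cite{KS}).

\begin{lemma}\label{lem:count}
If $\A\Hanf_{K(2K+1)}\B$, then $\EE_\A[F]=\EE_\B[F]$ for every $K$-local function $F$.
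\end{lemma}

\begin{proof}
Since $\iota^{-1}(\ov\imath)$ is a uniformly random tuple of distinct elements, it suffices to show that each $K$-type $\tau$ of tuples of length at most $K$ has the same number $\#\tau$ of realisations in $\A$ and in $\B$. We use induction on the number $\ell$ of connected components of $\tau$. Note that the $K$-ball around an entry is connected within $\tau$.

If $\ell=1$, then all entries of a realisation are within distance $(K-1)(2K+1)$ of the first one. By (N1), the number of realisations with first entry $u$ depends only on the $K(2K+1)$-type of $u$. Summing over $u$ proves the assertion.

If $\ell>1$, the components partition the index set into $I_1,\ldots,I_\ell$, and $\tau$ is the disjoint union of the connected types $\tau_1,\ldots,\tau_\ell$ of the corresponding subtuples. In either structure we have $\prod_j\#\tau_j=\sum_{\tau'}\#\tau'$, where $\tau'$ ranges over the $K$-types that induce $\tau_j$ on $I_j$ for every $j$. Such a $\tau'$ either is the disjoint union of the $\tau_j$, and hence equals $\tau$, or it has fewer than $\ell$ components. Solving for $\#\tau$ completes the induction.
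\end{proof}

Next comes the average-case form of Gaifman locality.

\begin{lemma}\label{lem:average}
For every $e$ there is a $c$ such that the following holds for every structure $\A$, every $e$-circuit $C$, and every tuple $\ov\imath$ of $k\leq\lambda^e$ distinct elements of $[n]$. For tuples $\ov a$ of $k$ distinct elements of $A$, let
\[ \Phi(\ov a):=\EE_\iota\big[\,C(\iota(\A))\ \big|\ \iota(\ov a)=\ov\imath\,\big]. \]
If $\ov a$ and $\ov b$ have the same $\lambda^c$-type, then $|\Phi(\ov a)-\Phi(\ov b)|\leq2^{-\lambda^e}$.
\end{lemma}

\begin{proof}
Let $\eta:=2^{-\lambda^{e+1}}$. By Theorem~\ref{thm:LMN} there is a $c'$ such that, for $m:=\lambda^{c'}$, we have $\exp(-m/16)\leq\eta$, and $\sum_{|J|>m/4}\widehat g(J)^2\leq\eta^2$ for every $g$ computed by an $e$-circuit. We show that
\begin{equation}\label{eq:onestep}
|\Phi(\ov a)-\Phi(\alpha(\ov a))|\leq4n\eta
\end{equation}
whenever $\ov a\in Z^k$ and $\alpha\in\Sym_m(Z)$ has order $M\leq n$. This suffices. Indeed, choose $c$ with $\lambda^c\geq90\lambda^{3e}m$. By Lemma~\ref{lem:factor} and ($\ast$), two tuples of the same $\lambda^c$-type are connected by at most $(2k+1)n$ such steps, and $4(2k+1)n^2\eta\leq2^{-\lambda^e}$.

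To prove \eqref{eq:onestep}, let $\chi(j):=\Phi(\alpha^{-j}(\ov a))$ for $j\in\ZZ_M$. Take $\theta_x$ from Lemma~\ref{lem:twist}, and let $\iota$ be uniform among the embeddings that map $\ov a$ to $\ov\imath$. Then $\iota\theta_x$ is uniform among those that map $\alpha^{-|x|}(\ov a)$ to $\ov\imath$. For a complex $M$-th root of unity $\omega\neq1$ and uniform $x\in\ZZ_M^m$, we therefore have
\[ \gamma_\omega:=\EE_j\big[\chi(j)\,\omega^j\big]=\EE_\iota\,\EE_x\big[C(\iota\theta_x(\A))\,\omega^{|x|}\big]. \]

We sample $x$ in two stages. First we choose $u,v\in\ZZ_M^m$ uniformly and independently. Then we choose $y\in\{0,1\}^m$ uniformly, and put $x_j:=u_j$ if $y_j=0$ and $x_j:=v_j$ if $y_j=1$. For fixed $\iota,u,v$, Lemma~\ref{lem:twist}(b) shows that $g(y):=C(\iota\theta_x(\A))$ is computed by an $e$-circuit. The function $h(y):=\omega^{|x|}$ has absolute value $1$, and
\[ \widehat h(J)=\prod_{j\in J}\frac{\omega^{u_j}-\omega^{v_j}}2\ \prod_{j\notin J}\frac{\omega^{u_j}+\omega^{v_j}}2. \]
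As $\omega\neq1$, the squared absolute value of each factor has expectation $\frac12$. Hence $\EE_{u,v}|\widehat h(J)|^2=2^{-m}$ for every $J$, and Hoeffding's inequality gives $\EE_{u,v}\sum_{|J|\leq m/4}|\widehat h(J)|^2\leq\exp(-m/8)\leq\eta^2$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[ \big|\EE_y[g(y)h(y)]\big|\ \leq\ \Big(\sum_{|J|>m/4}\widehat g(J)^2\Big)^{1/2}+\Big(\sum_{|J|\leq m/4}|\widehat h(J)|^2\Big)^{1/2}. \]
Averaging over $\iota,u,v$ yields $|\gamma_\omega|\leq2\eta$. By Fourier inversion, every value of $\chi$ is within $2M\eta$ of the mean of $\chi$. This proves \eqref{eq:onestep}.
\end{proof}

Let $\Omega$ be the set of embeddings of $\A$. We equip $\RR^\Omega$ with the inner product $\langle f,f'\rangle:=\EE_\iota[f(\iota)f'(\iota)]$. The symmetric group $S_n$ on $[n]$ acts on $\Omega$ by composition, and this makes $\RR^\Omega$ its regular representation. The irreducible representations $V_\mu$ of $S_n$ are defined over $\RR$ and are indexed by the partitions $\mu=(\mu_1\geq\mu_2\geq\cdots)$ of $n$. Let $f_\mu$ be the orthogonal projection of $f\in\RR^\Omega$ to the isotypic component of $V_\mu$. We use the following standard facts.
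\begin{itemize}
\item[(R1)] A central element of the group algebra acts on $V_\mu$ as a scalar, namely its trace divided by $\dim V_\mu$. The projections $f\mapsto f_\mu$ belong to the group algebra \cite{Sagan}.
\item[(R2)] If $\mu_1\geq n-k$, then $V_\mu$ contains a non-zero vector fixed by $S_{n-k}$. This follows from the branching rule \cite{Sagan}.
\item[(R3)] The trace of a transposition on $V_\mu$, divided by $\dim V_\mu$, is $r_\mu=\frac1{n(n-1)}\sum_i\mu_i(\mu_i-2i+1)$. This is Frobenius' formula (see \cite{DS}). In particular, $r_\mu\leq\frac{\mu_1-1}{n-1}$.
\end{itemize}
Given $k$, we write $f=f_\low+f_\high$, where $f_\high$ is the sum of the $f_\mu$ with $\mu_1<n-k$. This is the usual notion of degree for functions on $S_n$ \cite{EFP}. The next lemma carries Theorem~\ref{thm:LMN} over to this setting.

\begin{lemma}\label{lem:spectral}
For every $e$ there is a $c$ such that for $k:=\lambda^c$, every structure $\A$, and every $e$-circuit $C$, the function $f(\iota):=C(\iota(\A))$ satisfies $\|f_\high\|\leq2^{-\lambda^e}$.
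\end{lemma}

\begin{proof}
Let $N:=\lfloor n/2\rfloor$, and let $s_1,\ldots,s_N$ be disjoint transpositions of $[n]$. For $x\in\{0,1\}^N$ put $s^x:=\prod_js_j^{x_j}$. The operators
\[ \Pi_J:=2^{-N}\sum_x(-1)^{\sum_{j\in J}x_j}\,s^x\qquad(J\subseteq\{1,\ldots,N\}) \]
are the orthogonal projections to the joint eigenspaces of the $s_j$. On the image of $\Pi_J$, the transposition $s_j$ acts as $-1$ if $j\in J$, and as $1$ otherwise. Let $\Pi:=\sum_{|J|>k/8}\Pi_J$.

We have $(\Pi_Jf)(\iota)=\widehat{g_\iota}(J)$, where $g_\iota(x):=f(s^x\iota)$. Each bit of $\Rep^{s^x\iota}(\A)$ depends on at most $\rho$ coordinates of $x$, so $g_\iota$ is computed by an $(e+2)$-circuit. For a suitable $c$, Theorem~\ref{thm:LMN} gives
\[ \langle f,\Pi f\rangle=\EE_\iota\sum_{|J|>k/8}\widehat{g_\iota}(J)^2\ \leq\ 2^{-\lambda^{e+2}}. \]
This holds for every choice of the transpositions, and hence also for the average of the conjugates of $\Pi$, which is central. By (R1),
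\begin{equation}\label{eq:weights}
\sum_\mu w_\mu\|f_\mu\|^2\leq2^{-\lambda^{e+2}},\qquad\text{where }w_\mu:=\frac{\tr(\Pi|_{V_\mu})}{\dim V_\mu}\geq0.
\end{equation}

Now let $\mu_1<n-k$. The numbers $\tr(\Pi_J|_{V_\mu})/\dim V_\mu$ form a probability distribution on the sets $J$, and $w_\mu$ is the probability that $|J|>k/8$. Each $j$ lies in $J$ with probability $(1-r_\mu)/2$. By (R3), the expectation of $|J|$ is at least $\frac{n-1}2\cdot\frac k{2(n-1)}=\frac k4$. It is also at most $\frac k8+w_\mu\frac n2$. Hence $w_\mu\geq\frac1{4n}$, and \eqref{eq:weights} gives $\|f_\high\|^2\leq4n2^{-\lambda^{e+2}}\leq2^{-2\lambda^e}$.
\end{proof}

\begin{lemma}\label{lem:approx}
For every $e$ there is a $c$ such that for every structure $\A$ and every $e$-circuit $C$ there is a $\lambda^c$-local function $F$ with $\|C-F\|_\A\leq2^{-\lambda^e}$.
\end{lemma}

\begin{proof}
Let $f(\iota):=C(\iota(\A))$ and $\eta:=2^{-\lambda^{e+1}}$. Lemma~\ref{lem:spectral}, applied to $e+1$, provides $k=\lambda^{c_1}$ with $\|f_\high\|\leq\eta$. Let $c_2$ be the constant of Lemma~\ref{lem:average} for $e':=\max(e,c_1)+2$. Then $\delta:=2^{-\lambda^{e'}}$ satisfies $n^k\delta\leq\eta$. Put $c:=\max(c_1,c_2)$, and let $\mathcal L\subseteq\RR^\Omega$ be the space of all functions $\iota\mapsto F(\iota(\A))$ where $F$ is $\lambda^c$-local. This space is invariant under $S_n$. So the orthogonal projection $Q$ to $\mathcal L^\perp$ commutes with the group algebra. We have to bound the norm of $h:=Qf$. First, $\|h_\high\|=\|Q(f_\high)\|\leq\eta$.

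For a tuple $\ov\imath$ of $k$ distinct elements of $[n]$, let $T_{\ov\imath}$ be the average of all permutations that fix $\ov\imath$. In the notation of Lemma~\ref{lem:average}, $(T_{\ov\imath}f)(\iota)=\Phi(\iota^{-1}(\ov\imath))$. By that lemma, this value is within $\delta$ of a function of the $\lambda^c$-type of $\iota^{-1}(\ov\imath)$ in $\A$, which is the $\lambda^c$-type of $\ov\imath$ in $\iota(\A)$. Thus $\|QT_{\ov\imath}f\|\leq\delta$. For the average $T$ of all the $T_{\ov\imath}$, we obtain
\[ \|Th\|=\|QTf\|\leq\delta. \]

The element $T$ is central, and each $T_{\ov\imath}$ is the projection to the vectors fixed by a conjugate of $S_{n-k}$. By (R1), $T$ acts on $V_\mu$ as the scalar $t_\mu=\dim V_\mu^{S_{n-k}}/\dim V_\mu$. If $\mu_1\geq n-k$, then by (R2) there is a non-zero fixed vector. Its orbit has at most $n^k$ elements and spans $V_\mu$, so $t_\mu\geq n^{-k}$. It follows that $\|h_\low\|\leq n^k\|Th\|\leq\eta$. Altogether, $\|h\|\leq2\eta\leq2^{-\lambda^e}$.
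\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\eta:=2^{-\lambda^{e+1}}$, and let $\nu$ be the average of the distributions of $\Rep^\iota(\A)$ and $\Rep^\iota(\B)$ for uniformly random embeddings. Theorem~\ref{thm:braverman}, applied to $e+1$, yields a constant $c_1$, a polynomial $P$, and a $c_1$-circuit $D$ with $\EE_\A[D]+\EE_\B[D]\leq2\eta$. By Lemma~\ref{lem:approx} there is a $\lambda^{c_2}$-local function $F$ with $\|D-F\|_\A\leq\eta\,2^{-\lambda^{c_1}}$. Define
\[ U_0:=1-P\cdot(1-D)\qquad\text{and}\qquad U:=1-P\cdot(1-F). \]
Then $U^2$ is $K$-local for $K:=2(\rho\lambda^{c_1}+\lambda^{c_2})$. The constants $c_1,c_2$ do not depend on $\A$, $\B$, or $C$. We choose $c$ with $\lambda^c\geq K(2K+1)$, so that $\EE_\A[U^2]=\EE_\B[U^2]$ by Lemma~\ref{lem:count}.

The function $U_0$ is the indicator of the event ``$C=0$ or $D=1$''. Since $|P|\leq2^{\lambda^{c_1}}$, we have $\|U-U_0\|_\A\leq\eta$. Hence
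\[ \EE_\A[U^2]\leq(\|U_0\|_\A+\eta)^2\leq\EE_\A[1-C]+\EE_\A[D]+3\eta. \]
On the other hand, on every input with $C=0$ and $D=0$ we have $P=0$ and thus $U=1$, whatever the value of $F$. Hence
\[ \EE_\B[U^2]\geq\EE_\B[1-C]-\EE_\B[D]. \]
Together, these give $\EE_\A[C]-\EE_\B[C]\leq5\eta\leq2^{-\lambda^e}$. Exchanging $\A$ and $\B$ gives the other inequality.
\end{proof}

\section{Hanf locality on structures without short cycles}\label{sec:girth}

We return to modulo counting quantifiers. By the counterexamples of \cite{HS}, Hanf locality now requires a restriction on the structures, and if strings are allowed, then $p$ has to be odd. The \emph{girth} of a structure is the length of a shortest cycle of its Gaifman graph. It is infinite for forests, so the following theorem contains \cite[Theorem~4.6]{HS}. As there, the formula is arb-invariant on all finite structures.

\begin{theorem}\label{thm:girth}
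Let $p$ be an odd prime power, and let $q$ be definable in $\arbinv\FOMODp(\sigma)$. There is a $c\in\NN$ such that $q$ is Hanf $(\log n)^c$-local on the class of all structures of girth greater than $(\log n)^c$.
\end{theorem}

In the spirit of the swap arguments of \cite{BS,AMSS,HS}, we transform one structure into the other by repeatedly exchanging the endpoints of two edges. Such a switch is invisible as long as no short cycle appears (Lemma~\ref{lem:switch}). The difficulty is to avoid short cycles. We show that they can be removed right after they appear (Lemma~\ref{lem:progress}), and that the resulting bounded change can also be made without creating them (Lemma~\ref{lem:bounded}).

Passing to expansions by singletons, we may assume that $q$ is defined by a sentence $\varphi$. In a structure of girth greater than $3$, every tuple of a relation has at most two distinct entries. We regard such a structure as a graph in which vertices and oriented edges are labelled with their $0$-types. For each edge label $\tau$, let $\psi_\tau(x,x',y,y')$ state that $\varphi$ holds after adding edges with label $\tau$ from $x$ to $y$ and from $x'$ to $y'$. This formula arises from $\varphi$ by substituting quantifier-free $\sigma$-formulas for atoms, so it is arb-invariant. Let $c_0\geq1$ be such that Theorem~\ref{thm:symmetry} holds with exponent $c_0$ for the finitely many $\psi_\tau$. For sufficiently large $n$, put
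\[ m:=\lambda^{c_0},\qquad g:=4m+5,\qquad L:=200g,\qquad r:=L(\lambda+1). \]
Let $\A$ and $\B$ have size $n$ and girth greater than $2r+3$, and let $\A\Hanf_{r+1}\B$. It suffices to show that $\A$ and $\B$ agree on $\varphi$.

\myparagraph{Wirings}
We encode graphs by coloured half-edges, as Bordenave and Caputo \cite{BC} do. Let $H$ be the set of pairs $h=(u,v)$ of adjacent elements of $\A$. We call $h$ a \emph{half-edge} at the vertex $\at(h):=u$. For $j\leq r$, the \emph{$j$-colour} of $h$ is the $j$-type of $(u,v)$ in $\A$. It consists of an edge label and two rooted labelled trees of depth at most $j$, namely $\front_j(h)$ with root $v$ and $\back_j(h)$ with root $u$. Its \emph{reverse} is the $j$-type of $(v,u)$.

A \emph{$j$-wiring} $W$ is a perfect matching on $H$ in which each $h$ has a partner $Wh$ of the reverse $j$-colour. It defines a labelled multigraph on $A$, in which $\{h,Wh\}$ is an edge between $\at(h)$ and $\at(Wh)$. Loops and pairs of parallel edges count as cycles. If the girth of $W$ exceeds $3$, then $W$ describes a $\sigma$-structure $\A_W$. Clearly, $\A$ is described by an $r$-wiring $W_\A$. Let $\beta$ witness $\A\Hanf_{r+1}\B$. By (N1), the oriented edges leaving $u$ in $\A$ correspond bijectively to those leaving $\beta(u)$ in $\B$, with equal $r$-types. Hence some $r$-wiring $W_\B$ describes a copy of $\B$.

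A \emph{walk} in $W$ is a sequence of half-edges $h_0,h_1,\ldots$ with $\at(h_{i+1})=\at(Wh_i)$ and $h_{i+1}\neq Wh_i$. The \emph{unfolding} of $W$ at $h$ is the labelled tree of all walks that start with $h$. Its root is the walk $h$, which ends at the vertex $\at(Wh)$. We have:
\begin{itemize}
\item[(U)] In every $j$-wiring, the unfolding at $h$, cut off at depth $j$, is isomorphic to $\front_j(h)$.
\end{itemize}
This follows by induction on the depth $i\leq j$. Indeed, $\front_i(h)\cong\back_i(Wh)$, and the subtrees below the root of the latter are the $\front_{i-1}(h')$, for the half-edges $h'\neq Wh$ at $\at(Wh)$.

Let $h,h'$ have the same $j$-colour and lie on different edges of a $j$-wiring $W$. The \emph{$j$-switch} at $h,h'$ replaces these two edges by $\{h,Wh'\}$ and $\{h',Wh\}$. The result is a $j$-wiring, and the switch at $Wh,Wh'$ has the same effect. A switch is \emph{safe} if it is an $m$-switch between two $m$-wirings of girth greater than $g$.

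\begin{lemma}\label{lem:switch}
If $W'$ arises from $W$ by a safe switch, then $\A_W\models\varphi\iff\A_{W'}\models\varphi$.
\end{lemma}

\begin{proof}
Let the switch at $h,h'$ replace the edges $(u,v),(u',v')$ by $(u,v'),(u',v)$, where $u=\at(h)$ and $u'=\at(h')$, and let $\tau$ be the label of these edges. Let $\A^-$ be $\A_W$ without the two old edges. We measure distances in $\A^-$. Both wirings have girth greater than $g$, so $\dist(\{u,u'\},\{v,v'\})\geq g$. Going from $u$ to $v$ via the edge $(u',v')$ shows that $\dist(u,u')+1+\dist(v,v')\geq g=4m+5$. By symmetry we may assume that $\dist(v,v')>2m+1$.

By (U), the $m$-neighbourhoods of $v$ and $v'$ in $\A^-$ are $\front_m(h)$ and $\front_m(h')$, and these are isomorphic. By (N2), the group $\Sym_m(\{u,u',v,v'\})$ of $\A^-$ contains an involution that exchanges $v$ and $v'$ and fixes $u$ and $u'$. As $p$ is odd, Theorem~\ref{thm:symmetry} gives
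\[ \A^-\models\psi_\tau[u,u',v,v']\iff\A^-\models\psi_\tau[u,u',v',v], \]
which is the assertion.
\end{proof}

We call a cycle \emph{short} if its length is at most $L$. An $r$-wiring without short cycles is \emph{good}. Both $W_\A$ and $W_\B$ are good.

\begin{lemma}\label{lem:growth}
Let $W$ be an $r$-wiring.
\begin{itemize}
\item[(a)] Let $h,h_1,\ldots,h_i$ and $h,h'_1,\ldots,h'_{i'}$ be walks with $1\leq i,i'\leq L$ such that $h_i$ and $h'_{i'}$ have the $r$-colour of $h$. Then one of the walks is a prefix of the other.
\item[(b)] Every edge lies on at most one short cycle.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{(a):} Let $n_j$ be the number of vertices of $\front_j(h)$. If neither walk is a prefix of the other, then they are the roots of two disjoint subtrees of the unfolding at $h$, both at depth at most $L$. By (U), $n_j\geq2n_{j-L}$ for $L\leq j\leq r$. Hence $n_r\geq2^{\lambda+1}>n$. This is impossible, since $\front_r(h)$ is a subtree of $\A$.

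\emph{(b):} A short cycle through $h$ gives a walk that starts and ends with $h$ and does not contain $h$ in between. Two different such walks would contradict (a).
\end{proof}

\begin{lemma}\label{lem:progress}
For every good $W\neq W_\B$ there is a good $W'$ that arises from $W$ by replacing at most six edges and that has more edges in common with $W_\B$ than $W$ has.
\end{lemma}

\begin{proof}
If $V$ is an $r$-wiring and $Vh\neq W_\B h$, we can \emph{correct} $h$ by the $r$-switch at $h$ and $h':=V(W_\B h)$. This creates the edge $\{h,W_\B h\}$ and removes no edge of $W_\B$. Correct any half-edge of $W$ on which $W$ and $W_\B$ differ. By Lemma~\ref{lem:growth}(b), the result has at most two short cycles. It therefore suffices to show that if an $r$-wiring $V$ has a short cycle $\Gamma$, then some correction decreases the number of short cycles.

There is a half-edge $h$ of $\Gamma$ such that $W_\B h$ is not a half-edge of $\Gamma$. Otherwise, $W_\B$ would contain a $2$-regular multigraph on at most $L$ vertices. Correct $h$, and note that the edge of $h'$ is not on $\Gamma$. The switch destroys $\Gamma$, so we are done unless there is a short cycle $\Gamma'$ through one of the new edges $\{h,Vh'\}$ and $\{h',Vh\}$.

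Suppose that $\Gamma'$ uses $\{h',Vh\}$ but not the other new edge. The rest of $\Gamma'$ is a path from $\at(Vh)$ to $\at(h')$, and the rest of $\Gamma$ is a path from $\at(Vh)$ to $\at(h)$. Both paths lie in $V$ and avoid the two old edges. They give walks $h,\ldots,h'$ and $h,\ldots,h$ in $V$, neither of which is a prefix of the other. This contradicts Lemma~\ref{lem:growth}(a). The case that $\Gamma'$ uses only $\{h,Vh'\}$ is excluded in the same way, with $Vh,Vh'$ in place of $h,h'$.

So $\Gamma'$ uses both new edges, and by Lemma~\ref{lem:growth}(b) it is the only new short cycle. The rest of $\Gamma'$ consists of two disjoint paths. If these joined $\at(h)$ to $\at(h')$ and $\at(Vh)$ to $\at(Vh')$, then together with the old edges they would form a second short cycle of $V$ through $h$, contrary to Lemma~\ref{lem:growth}(b). Hence one of them joins $\at(h')$ to $\at(Vh')$. This means that $h'$ also lay on a short cycle of $V$. The switch has thus destroyed two short cycles and created only one.
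\end{proof}

\begin{lemma}\label{lem:bounded}
If $W$ and $W'$ are good, and $W'$ arises from $W$ by replacing at most six edges, then $W$ can be transformed into $W'$ by safe switches.
\end{lemma}

\begin{proof}
Call an $m$-colour \emph{periodic} if some half-edge of this colour lies on a cycle of length at most $g$ in some $r$-wiring. The reverse of a periodic colour is periodic.

\begin{claim}
For each periodic colour, $W$ has $23$ edges at pairwise distance greater than $2g$ that contain a half-edge of this colour.
\end{claim}

\begin{proof}
Let $h$ have this colour and lie on a cycle of length at most $g$ in an $r$-wiring $V$. Choose a multiple $t$ of the length of the cycle with $2g+2\leq t\leq3g+1$. The walk that starts with $h$ and winds around the cycle has $h$ at the positions $0,t,\ldots,22t$. By (U), the unfoldings of $V$ and of $W$ at $h$ are isomorphic up to depth $r\geq22t+m$. Again by (U), the $m$-colour of a half-edge at a position between $m+1$ and $r-m$ can be read off from this tree. Hence $W$ has a walk $h_0,\ldots,h_{22t}$ in which $h_0,h_t,\ldots,h_{22t}$ have the given colour. This walk has at most $100g=L/2$ edges. Since $W$ is good, it is a shortest path, and the claim follows.
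\end{proof}

Let $H_0$ be the set of the at most $12$ half-edges on which $W$ and $W'$ differ, and let $H_1\subseteq H_0$ consist of those of periodic $m$-colour. Both sets are unions of edges of $W$, and also unions of edges of $W'$. For each edge of $W$ in $H_1$ we choose a \emph{spare edge} of $W$ with the same pair of $m$-colours. We require that its distance in $W$ from the vertices of $H_0$ and from the previously chosen spare edges exceeds $g$. This is possible by the claim, since there are at most $12+10$ vertices to avoid and each of them excludes at most one candidate. Let $X$ be the set of half-edges of the spare edges. The spare edges belong to both $W$ and $W'$.

In a wiring that agrees with $W$ outside $H_0\cup X$, no cycle of length at most $g$ contains a half-edge $x\in X$. Indeed, such a cycle would contain a path of length less than $g$, made of edges of $W$ outside $H_0\cup X$, from $\at(x)$ to $\at(y)$ for some other $y\in H_0\cup X$. For $y=Wx$ this contradicts the girth of $W$, and otherwise it contradicts the choice of the spare edges.

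We now proceed in three stages. First, we switch each edge of $W$ in $H_1$ with its spare edge. This leads to an $m$-wiring $V$ that matches $H_1$ with $X$. All new edges meet $X$, so these switches are safe. For each pair of $m$-colours, $W'$ has as many edges in $H_1$ as $W$ has. So safe switches also lead from $W'$ to an $m$-wiring $V'$ that matches $H_1$ with $X$ and agrees with $W'$ elsewhere. Since switches can be undone, it remains to get from $V$ to $V'$.

Second, the bijections $H_1\to X$ given by $V$ and $V'$ differ by a permutation of $H_1$ that preserves $m$-colours. We write it as a product of colour-preserving transpositions and perform the corresponding switches. Again all new edges meet $X$, so the switches are safe.

Third, we turn the matching $W$ on $H_0\setminus H_1$ into the matching $W'$ by $r$-switches within this set, creating one edge of $W'$ at a time. Suppose that some intermediate wiring has a cycle of length at most $g$. This cycle avoids $X$, and therefore also $H_1$. So it is a cycle of the $r$-wiring that agrees with the current wiring on $H_0\setminus H_1$ and with $W$ elsewhere. As $W$ is good, the cycle contains a half-edge of $H_0\setminus H_1$. The $m$-colour of this half-edge is then periodic, which is a contradiction. Hence these switches are safe, too.
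\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
By Lemma~\ref{lem:progress}, a sequence of good wirings leads from $W_\A$ to $W_\B$, where each step replaces at most six edges. By Lemmas~\ref{lem:bounded} and~\ref{lem:switch}, the truth value of $\varphi$ is constant along this sequence. So $\A$ and $\B$ agree on $\varphi$. Since $2r+3\leq\lambda^{c_0+2}$ for large $n$, the theorem holds with $c:=c_0+2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For prime powers $p$, we have determined which local symmetries arb-invariant $\FOMODp$ must respect, and we have shown that the other local symmetries cause all its failures of Gaifman locality. We have also extended Hanf locality from strings to all structures of large girth for odd prime powers $p$, and to all finite structures for arb-invariant $\FO$.

Two questions are left open. First, our radius for order-invariant $\FO$ is polylogarithmic, and we do not know whether a constant radius suffices for Hanf locality, as it does for Gaifman locality \cite{GS}. Second, Section~\ref{sec:hanf} relies on approximation over the reals, which is not available for circuits with modulo gates. It would be interesting to know on which further classes arb-invariant $\FOMODp$ is Hanf local. In view of Corollary~\ref{cor:tame}, two-dimensional pictures are a natural next case for odd prime powers $p$.

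\end{document}
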